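\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\def\al{\alpha}
\def\la{\lambda}
\def\Om{\Omega}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\cB{\mathcal{B}}
\def\cE{\mathcal{E}}
\def\cG{\mathcal{G}}
\def\cK{\mathcal{K}}
\DeclareMathOperator{\dv}{div}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Determining Modes for 3D Navier-Stokes-Voight Equations]
{The Sharp Exponent for the Number of Determining Modes of the 3D Periodic Navier-Stokes-Voight Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kalantarov and Titi proved that $CG^6(1+\al^{-6})$ modes are determining for the three-dimensional Navier-Stokes-Voight equations. Here $G$ is the Grashof number based on the $H^{-1}$ norm of the force, and $\al$ is the regularization length. We show that under periodic boundary conditions the correct number is $G^3$, up to a power of $\log G$, uniformly for $\al\ge 1/G$. The upper bound rests on weighted elliptic estimates for functions with a spectral gap. The lower bound is attained by two smooth stationary solutions. For no-slip boundary conditions we obtain the bound $C(G^6+G^3\al^{-3/2})$.
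\end{abstract}

\maketitle

\section{Introduction}

\noindent This paper concerns the Navier-Stokes-Voight (NSV) equations
\begin{equation}\label{nsv}
v_t-\nu\Delta v-\al^2\Delta v_t+(v\cdot\nabla)v+\nabla p=f,\qquad \dv v=0,\qquad x\in\Om,\ t>0,
\end{equation}
with $\nu,\al>0$. Either $\Om\subset\R^3$ is a smooth bounded domain and $v=0$ on $\partial\Om$, or $\Om=\T^3=(\R/2\pi\Z)^3$ and $v,f$ have zero mean. We choose units in which $\nu$ and the first Stokes eigenvalue $\la_1$ are equal to one. We denote by $G$ an upper bound for the $H^{-1}$ norm of the solenoidal part $h$ of the force. In the original units, $G$ bounds $\|h\|_{-1}/(\nu^2\la_1^{1/4})$, and $\al$ stands for $\al\la_1^{1/2}$.\\

Oskolkov \cite{Osk} proved the global well-posedness of \eqref{nsv}, and Cao, Lunasin and Titi \cite{CLT} proposed it as a regularization of the Navier-Stokes equations. Kalantarov and Titi \cite{KT} estimated the dimension of its global attractor and the number $m(G,\al)$ of its determining modes, the latter both in the asymptotic sense of Foias and Prodi \cite{FP} and on the attractor, in the sense of Ladyzhenskaya \cite{La}. Their Theorems 4.2 and 4.5, which hold for both boundary conditions, require $\la_{m+1}\ge CG^4(1+\al^{-4})$. Thus
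\begin{equation}\label{old}
m(G,\al)\le CG^6(1+\al^{-6}).
\end{equation}
The dimension estimate has since been improved in \cite{CG}, \cite{IZ} and \cite{IKZ}. We know of no improvement of \eqref{old}, and of no lower bound for $m(G,\al)$. For the 3D Navier-Stokes equations, determining wavenumbers that depend on time and on the solution are studied in \cite{CDK} and \cite{CP}. Here, as in \cite{KT}, the set of modes is fixed in advance.\\

Our main result is that on the torus, for large $G$,
\begin{equation}\label{new}
cG^3\le m(G,\al)\le CG^3(\log G)^{69}\qquad\text{for all }\al\ge 1/G,
\end{equation}
with absolute constants (Theorems \ref{main} and \ref{lower}). So the exponent $6$ in \eqref{old} can be lowered to $3$, and no further. The range of $\al$ in \eqref{new} reaches far below the Kolmogorov length $G^{-1/2}$ that corresponds to the largest possible mean dissipation rate $G^2$. For both boundary conditions and all $\al>0$ we also prove, by a short energy argument, that
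\begin{equation}\label{gen}
m(G,\al)\le C\big(G^6+G^3\al^{-3/2}\big)
\end{equation}
(Theorem \ref{energy}). The questions that we leave open are listed in Remark \ref{open}.\\

The two exponents have the following heuristic meaning. A vortex of size $1/K$ that is strong enough to overcome viscosity has enstrophy of order $K$. This suggests $K\sim G^2$, that is, $G^6$ modes. But a disturbance sustained by a single vortex is strongly localized, and such a function cannot have all its low modes equal to zero. This is the principle behind Beurling's gap theorem, see \cite{HJ}. It turns out that about $K$ vortices are needed, for instance along a line across the torus. This gives $K\sim G$.

To prove it we replace the energy of the high modes $q$ of the difference of two solutions by
$$
\int_{(\T^3)^n}\prod_{i<j}\Theta(x_i,x_j)^2\prod_{i=1}^n|\nabla q(x_i)|^2\,dx_1\cdots dx_n,
$$
where the trigonometric polynomial $\Theta$ keeps the $n$ points apart. The form of this functional is borrowed from Jastrow's many-body wave functions \cite{Ja}. In each variable we then need an elliptic estimate with a steep weight, as in Carleman's method. The weight destroys ellipticity on a circle of frequencies. In Section 3 we show that the spectral gap removes a neighborhood of this circle, even when the circle is much larger than the gap.

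\section{Preliminary}

\noindent We use the usual notation, see \cite{CF}.
\begin{itemize}
\item $\|\cdot\|$ and $(\cdot,\cdot)$ are the norm and inner product of $L^2$. The spaces $H\subset L^2$ and $V\subset H^1$ are the standard spaces of solenoidal fields. The norm in $V$ is $\|v\|_1=\|\nabla v\|$, and $\|\cdot\|_{-1}$ is the dual norm in $V'$.
\item $P$ is the Helmholtz-Leray projection, $A=-P\Delta$, and $B(u,v)=P((u\cdot\nabla)v)$. The map $B:V\times V\to V'$ is bounded, and
\begin{equation}\label{tri}
(B(u,v),v)=0,\qquad |(B(v,u),v)|\le C\|u\|_1\|v\|^{1/2}\|v\|_1^{3/2}.
\end{equation}
\item $\la_1\le\la_2\le\cdots$ are the eigenvalues of $A$, so that $\la_m\asymp m^{2/3}$. The projection onto the first $m$ eigenfunctions is $P_m$, and $Q_m=I-P_m$.
\item $c$ and $C$ denote positive absolute constants. They depend on the shape of $\Om$ only when a bound for $\la_m$ is converted into a bound for $m$.
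\end{itemize}
For $h\in L^\infty(\R^+;V')$, the system \eqref{nsv} is the ordinary differential equation
\begin{equation}\label{ode}
(I+\al^2A)v_t+Av+B(v,v)=h
\end{equation}
in $V$. Its solutions satisfy
\begin{equation}\label{en}
\frac d{dt}\left[\|v\|^2+\al^2\|v\|_1^2\right]+\|v\|_1^2\le\|h\|_{-1}^2 .
\end{equation}
Hence they are global, and $v,v_t\in L^\infty(\R^+;V)$.

\begin{definition}\label{det}
The first $m$ modes are \emph{determining at level $G>0$} if the following two statements hold.
\begin{itemize}
\item[(a)] Let $v,u$ solve \eqref{ode} with forces $h,g\in L^\infty(\R^+;V')$, where $\|h(t)\|_{-1}\le G$. If $\|h-g\|_{-1}\to0$ and $\|P_m(v-u)\|\to0$ as $t\to\infty$, then $\|v-u\|_1\to0$.
\item[(b)] Let $v,u\in L^\infty(\R;V)$ solve \eqref{ode} on $\R$ with the same time independent force $h$, where $\|h\|_{-1}\le G$. If $P_mv(t)=P_mu(t)$ for all $t$, then $v=u$.
\end{itemize}
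The least such $m$ is denoted by $m(G,\al)$.
\end{definition}

The solutions in (b) are the trajectories on the global attractor. In both cases we put
$$
U=\tfrac12(u+v),\qquad q=Q_m(v-u).
$$
The point of the next lemma is that the nonlinear term appears without the projection $Q_m$.

\begin{lemma}\label{red}
Under the hypotheses of (a) or (b),
\begin{equation}\label{q}
(I+\al^2A)q_t+Aq+B(U,q)+B(q,U)=R(t),
\end{equation}
where $\|R(t)\|_{-1}\to0$ as $t\to\infty$ in case (a), and $R=0$ in case (b).
\end{lemma}

\begin{proof}
Let $p=P_m(v-u)$ and $y=P_m(B(v,v)-B(u,u))$. Since $B(v,v)-B(u,u)=B(U,p+q)+B(p+q,U)$, equation \eqref{q} holds with
$$
R=y+Q_m(h-g)-B(U,p)-B(p,U).
$$
Moreover, $(I+\al^2A)p_t+Ap+y=P_m(h-g)$. In case (b) this gives $y=0$. In case (a) it gives $\int_t^{t+\tau}y\to0$ for each $\tau>0$. As $y$ is uniformly Lipschitz in time, it follows that $y(t)\to0$.
\end{proof}

We also need a Gronwall type lemma with time averages, of the kind used in \cite{JT}.

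\begin{lemma}\label{gron}
Under the hypotheses of (a) or (b), let $Y\ge0$ be bounded and locally absolutely continuous. Suppose that for some $\gamma,C_*>0$
$$
Y'\le\gamma\left(\|U\|_1^2-2G^2\right)Y+C_*\|R\|_{-1}^2 .
$$
Then $Y(t)\to0$ in case (a), and $Y\equiv0$ in case (b).
\end{lemma}

\begin{proof}
By \eqref{en} there is $C_0$ such that $\int_s^t\|U\|_1^2\le C_0+\frac32G^2(t-s)$ for $t\ge s$, where $s$ is large in case (a) and arbitrary in case (b). Therefore
$$
e^{-\gamma C_0}Y(t)\le e^{-\gamma G^2(t-s)/2}Y(s)+C_*\int_s^te^{-\gamma G^2(t-\tau)/2}\|R(\tau)\|_{-1}^2\,d\tau .
$$
Let $t\to\infty$ in case (a), and $s\to-\infty$ in case (b).
\end{proof}

\section{Weighted Estimates for Functions with a Spectral Gap}

\noindent In this section $\Om=\T^3$, and $L$ is an integer larger than a suitable absolute constant. We set
$$
n=2^L,\qquad M=4L^{22},\qquad \kappa=2M(L+4)n .
$$
We say that a function \emph{has a gap} if its Fourier coefficients vanish for all $|k|\le\kappa$.\\

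\noindent{\bf The weights.} Let $E(x)=(\cos x_l,\sin x_l)_{l=1}^3\in\R^6$ and $d(x,y)=|E(x)-E(y)|$. The differential of $E$ is an isometry. The metric $d$ satisfies $d<4$ and $\frac2\pi|x-y|\le d(x,y)\le|x-y|$, where $|x-y|$ is the distance on $\T^3$. Put
$$
\mathcal D=\{2^i:\ i\in\Z,\ -L\le i\le3\},\qquad \Theta(x,y)=\prod_{a\in\mathcal D}\left(d(x,y)^2+a^2\right)^M .
$$
Given points $y_1,\dots,y_{n-1}\in\T^3$, not necessarily distinct, we define
\begin{equation}\label{T}
T(y)=\prod_{j=1}^{n-1}\Theta(y,y_j),\qquad W(y)=\sum_{j=1}^{n-1}\frac1{d(y,y_j)+1/n},\qquad \xi=MW .
\end{equation}
All estimates below are uniform in the points $y_j$. By the triangle inequality,
\begin{equation}\label{slow}
Mn/10\le\xi\le Mn^2\le n^3,\qquad W(y)\le(1+nd(x,y))W(x).
\end{equation}
For an index $\iota=(j,a)$, with $1\le j<n$ and $a\in\mathcal D$, let
$$
X_\iota(y)=(E(y)-E(y_j),a)\in\R^7,\qquad \rho_\iota=|X_\iota|,\qquad N_\iota=X_\iota/\rho_\iota .
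$$
Then $T=\prod_\iota\rho_\iota^{2M}$, $\ 1/n\le\rho_\iota\le9$, and $|\nabla\rho_\iota|\le d(\cdot,y_j)/\rho_\iota\le1$. The derivatives of order $k$, $1\le k\le4$, of $N_\iota$ and $\log\rho_\iota$ are $O(\rho_\iota^{-k})$. Since $\mathcal D$ has $L+4$ elements,
\begin{equation}\label{sums}
\sum_\iota\rho_\iota^{-1}\le CLW,\qquad \sum_\iota\rho_\iota^{-2}\le CLW^2,\qquad |\nabla\log T|\le CL\xi .
\end{equation}

Fix $x\in\T^3$, and set
$$
\eta=\nabla\log T(x),\qquad r=r(x)=\frac{L^5}{\xi(x)}\le\frac1{2n},\qquad \cB_x=\{y:|y-x|<r\}.
$$
In the local arguments below, $\rho_\iota$, $W$ and $\xi$ stand for their values at $x$. On $\cB_x$ these functions differ from their values at $x$ by at most a factor $2$. We have $MLW^2r^2\le L^{-11}$, so Taylor's formula and \eqref{sums} give
\begin{equation}\label{freeze}
T(x+s)=T(x)e^{\eta\cdot s}\left(1+O(L^{-11})\right),\qquad |s|\le r .
\end{equation}

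\noindent{\bf Test functions.} A \emph{factor} of index $\iota$ is a function
$$
p(y)=\big(N_\iota(y)\cdot N_\iota(x)+i\,N_\iota(y)\cdot\tau\big)^2,\qquad \tau\in\R^7,\ \ \tau\perp N_\iota(x),\ \ |\tau|\le1 .
$$
It satisfies $|p|\le1$ on $\T^3$, $p(x)=1$ and $\nabla p(x)=i\zeta_p$, where $\zeta_p=2\rho_\iota^{-1}DX_\iota(x)^{\top}\tau$. Hence
\begin{equation}\label{taylor}
|p(x+s)-e^{i\zeta_p\cdot s}|\le C|s|^2\rho_\iota^{-2},\qquad |s|\le\rho_\iota/2 .
\end{equation}
As $\tau$ varies, the frequencies $\zeta_p$ fill a compact convex set $K_\iota\subset\R^3$. For a unit vector $\theta\in\R^3$, the vector $DX_\iota(x)\theta$ has length one, and its component along $N_\iota(x)$ is $\theta\cdot\nabla\rho_\iota$. So the support function of $K_\iota$ is
\begin{equation}\label{supp}
\max_{\zeta\in K_\iota}\zeta\cdot\theta=\frac2{\rho_\iota}\sqrt{1-(\theta\cdot\nabla\rho_\iota)^2}\ \ge\ \frac{2|\theta\times\nabla\rho_\iota|}{\rho_\iota}.
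\end{equation}

Let $\Phi$ be a linear combination of products, each containing at most $M$ factors of every index. Both $\rho_\iota(y)^2$ and $\rho_\iota(y)^2p(y)$ are trigonometric polynomials with spectrum in $|k|\le2$. Thus $T\Phi$ has spectrum in $|k|\le\kappa$, and
\begin{equation}\label{orth}
\int_{\T^3}Tz\,\Phi\,dy=0\qquad\text{if $z$ has a gap.}
\end{equation}

For each $j$, take the least $a\in\mathcal D$ with $a\ge2d(x,y_j)$, and call the index $\iota=(j,a)$ \emph{distinguished}. For such an index $|\nabla\rho_\iota|\le1/2$ and $\rho_\iota\asymp d(x,y_j)+1/n$. Consequently
\begin{equation}\label{dist}
K_\iota\supset\{|\zeta|\le\sqrt3/\rho_\iota\}\ \text{ for distinguished }\iota,\qquad \sum_{\iota\ \rm dist.}\rho_\iota^{-1}\asymp W .
\end{equation}
For a small absolute constant $c_0$, let $\Sigma\subset\R^3$ be the closed $c_0\xi$-neighborhood of the circle
$$
\{\zeta:\ \zeta\cdot\eta=0,\ |\zeta|=|\eta|\}.
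$$
The circle reduces to a point if $\eta=0$. The next two lemmas provide a plane wave and a cut-off function that can be used together in \eqref{orth}.

\begin{lemma}\label{wave}
For each $\zeta\in\Sigma$ there is a product $\varphi$, with $3M/4$ factors of each distinguished index and $M$ factors of each other index, such that
$$
|\varphi(x+s)-e^{-i\zeta\cdot s}|\le CL^{-11},\qquad |s|\le r .
$$
\end{lemma}

\begin{proof}
Let $K$ be the Minkowski sum of the sets $\frac34MK_\iota$ over the distinguished indices and of the sets $MK_\iota$ over the others. For a distinguished index $2|\theta\times\nabla\rho_\iota|\le1$. So by \eqref{supp} and \eqref{dist} the support function of $K$ is at least
$$
\sum_\iota\frac{2M|\theta\times\nabla\rho_\iota|}{\rho_\iota}+\Big(\frac{3\sqrt3}4-1\Big)\sum_{\iota\ \rm dist.}\frac M{\rho_\iota}\ \ge\ |\theta\times\eta|+c_0\xi .
$$
This inequality fixes $c_0$. Now $|\theta\times\eta|$ is the support function of the disc bounded by our circle, and $K$ is convex. Hence $-\Sigma=\Sigma\subset K$, and we can choose factors whose frequencies add up to $-\zeta$. All factors have modulus at most one. By \eqref{taylor} and \eqref{sums}, the error in their product is at most $CMr^2\sum_\iota\rho_\iota^{-2}\le CL^{-11}$.
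\end{proof}

\begin{lemma}\label{cut}
There is a convex combination $\Lambda$ of products, each with at most $M/4$ factors of every distinguished index and no other factors, such that $\Lambda(x)=1$ and
$$
|\Lambda(y)|\le n^{-20}\ \text{ if }|y-x|\ge r/2,\qquad |\nabla^k\Lambda|\le C(L/r)^k\ \text{ on }\cB_x,\ \ k\le4 .
$$
\end{lemma}

\begin{proof}
Let $\rho_*$ be the least of the numbers $\rho_\iota$ over the distinguished indices. Let $S=C_1L^{17}$, where $C_1$ is a large integer. Fix a coordinate vector $e_l$. By \eqref{dist}, for every distinguished $\iota$ we can take $S$ copies of a factor with frequency $\rho_\iota^{-1}e_l$. List all these factors as $p_1,\dots,p_{k_*}$, with frequencies $\gamma_ke_l$, and put
$$
\Gamma=\sum_k\gamma_k\asymp SW,\qquad \Lambda_l=\frac1\Gamma\sum_k\gamma_k\,p_1\cdots p_{k-1}.
$$
Then $|\Lambda_l|\le1$. For $|s|\le\rho_*/2$ we have $p_k(x+s)-1=i\gamma_ks_l+O(\gamma_k^2|s|^2)$. We insert this in the identity $\sum_k(p_k-1)p_1\cdots p_{k-1}=p_1\cdots p_{k_*}-1$ and obtain
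$$
\Gamma|s_l|\,|\Lambda_l(x+s)|\le2+C\Gamma|s|^2/\rho_* .
$$
Choose $l$ with $|s_l|\ge|s|/\sqrt3$, and note that $\Gamma r\asymp C_1$. If $C_1$ is large and $c_1$ is small, it follows that
$$
|\Lambda_1\Lambda_2\Lambda_3(x+s)|\le\tfrac12\qquad\text{for } r/2\le|s|\le c_1\rho_* .
$$

For larger distances, let $p_*$ be the factor with $\tau=0$ of a distinguished index $\iota=(j,a)$ such that $\rho_\iota=\rho_*$. We have $|X_\iota(x)\wedge X_\iota(y)|\ge a\,d(x,y)$ and $a\ge\rho_*/2$. Therefore
$$
\sqrt{1-p_*(y)}=|N_\iota(x)\wedge N_\iota(y)|\ge\frac{d(x,y)}{2(\rho_*+d(x,y))}\ge c\qquad\text{for }|y-x|\ge c_1\rho_* .
$$
Thus $|p_*\Lambda_1\Lambda_2\Lambda_3|\le1-c$ whenever $|y-x|\ge r/2$. The function $\Lambda=(p_*\Lambda_1\Lambda_2\Lambda_3)^{C_2L}$, with a large integer $C_2$, has the required decay. Its products contain at most $C_2L(3S+1)\le CL^{18}\le M/4$ factors of each distinguished index. Finally, by the Leibniz rule and \eqref{dist}, on $\cB_x$ we have $|\nabla^k\Lambda|\le C(L^{18}W)^k\le C(L/r)^k$.
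\end{proof}

\noindent{\bf Poincar\'e and elliptic inequalities.} For $z\in H^1(\T^3)$ we write
$$
\cE(z)=T^2\left(|\nabla z|^2+\xi^2|z|^2\right).
$$

\begin{proposition}\label{weighted}
Let $z\in H^1(\T^3)$, scalar or vector valued, have a gap.
\begin{itemize}
\item[(i)] If $b\ge0$ and $b(y)\le(1+nd(x,y))^6b(x)$ for all $x,y$, then
$$
\int b\,\cE(z)\le CL^3\int b\,T^2|\nabla z|^2 .
$$
\item[(ii)] If $\Delta^2z=\sum_{|\beta|\le3}\partial^\beta F_\beta$ with $F_\beta\in L^2(\T^3)$, then
$$
\int\cE(z)\le CL^7\sum_{|\beta|\le3}\|\xi^{|\beta|-3}TF_\beta\|^2 .
$$
\end{itemize}
\end{proposition}

\begin{proof}
Fix $x$. Let $\phi$ be a fixed smooth function with $0\le\phi\le1$, supported in the open unit ball and equal to one on the ball of radius $1/2$. Put $\chi(x+s)=\Lambda(x+s)\phi(s/r)$ and $\delta=L/r=L^{-4}\xi$. By Lemma \ref{cut}, $|\nabla^k\chi|\le C\delta^k$ for $k\le4$. Also $|\chi|\ge1/2$ on the ball $\cB'_x$ with center $x$ and radius $cr/L$. Define on $\R^3$
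$$
F(s)=T(x)e^{\eta\cdot s}(\chi z)(x+s),\qquad \omega(\zeta)=|i\zeta-\eta|=(|\zeta|^2+|\eta|^2)^{1/2}.
$$
Applying $\nabla$ to $\chi z$ corresponds to multiplying $\hat F$ by $i\zeta-\eta$. By \eqref{freeze} and Plancherel's theorem,
\begin{equation}\label{l1}
\int_{\cB'_x}\cE(z)\le C\int_{\R^3}(\omega+\xi)^2|\hat F|^2\,d\zeta .
\end{equation}

\emph{Frequencies in $\Sigma$.} For $\zeta\in\Sigma$ we apply \eqref{orth} to $\Phi=\Lambda\varphi$, with $\varphi$ from Lemma \ref{wave}. Since $|\Lambda-\chi|\le n^{-20}$ and $|\varphi|\le1$, we get $|\int Tz\chi\varphi|\le Cn^{-20}\|Tz\|$. By \eqref{freeze}, Lemma \ref{wave} and the Cauchy-Schwarz inequality,
$$
|\hat F(\zeta)|\le CL^{-11}r^{3/2}\|Tz\|_{L^2(\cB_x)}+Cn^{-20}\|Tz\| .
$$
As $|\eta|\le CL\xi$, the volume of $\Sigma$ is at most $CL\xi^3$, and $\omega\le CL\xi$ on $\Sigma$. Using $r\xi=L^5$ and \eqref{slow}, we find
\begin{equation}\label{l2}
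\int_\Sigma(\omega+\xi)^2|\hat F|^2\le CL^{-4}\int_{\cB_x}\cE(z)+n^{-24}\int_{\T^3}\cE(z).
\end{equation}

\emph{Frequencies outside $\Sigma$.} Let $\zeta_\perp$ be the component of $\zeta$ orthogonal to $\eta$, and let $d_\pm^2=\omega^2\pm2|\zeta_\perp||\eta|$. Then $d_-$ is the distance from $\zeta$ to the circle. The symbol $\sigma(\zeta)=|\eta|^2-|\zeta|^2-2i\zeta\cdot\eta$, which corresponds to $\Delta$, satisfies $|\sigma|=d_-d_+$. Outside $\Sigma$ we have $\omega\ge d_-\ge c_0\xi$ and $\omega\le d_-+2|\eta|\le CLd_-$. Hence
\begin{equation}\label{symb}
\omega\ge c_0\xi,\qquad |\sigma|\ge c\,\omega^2/L\qquad\text{outside }\Sigma .
\end{equation}
The first of these inequalities gives
\begin{equation}\label{l3}
\int_{\Sigma^c}(\omega+\xi)^2|\hat F|^2\le C\|T\nabla(\chi z)\|^2\le C\int_{\cB_x}T^2|\nabla z|^2+CL^{-8}\int_{\cB_x}\cE(z).
\end{equation}
In case (ii) we multiply the equation by $\chi$ and move $\chi$ inside the derivatives on both sides. This gives $\Delta^2(\chi z)=\sum_{|\gamma|\le3}\partial^\gamma g_\gamma$, where the $g_\gamma$ are supported in $\cB_x$ and
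$$
|g_\gamma|\le C\delta^{4-|\gamma|}|z|+C\sum_{\beta\ge\gamma}\delta^{|\beta|-|\gamma|}|F_\beta| .
$$
Let $\tilde g_\gamma(s)=T(x)e^{\eta\cdot s}g_\gamma(x+s)$. Then $|\sigma|^2|\hat F|\le\sum\omega^{|\gamma|}|\widehat{\tilde g_\gamma}|$. By \eqref{symb}, outside $\Sigma$ we have $(\omega+\xi)|\hat F|\le CL^2\sum\xi^{|\gamma|-3}|\widehat{\tilde g_\gamma}|$. Since $\delta=L^{-4}\xi$, we obtain
\begin{equation}\label{l4}
\int_{\Sigma^c}(\omega+\xi)^2|\hat F|^2\le CL^4\sum_\beta\int_{\cB_x}\xi^{2|\beta|-6}T^2|F_\beta|^2+CL^{-4}\int_{\cB_x}\cE(z).
\end{equation}

\emph{Integration over the centers.} In case (i) let $\mathcal F=T^2|\nabla z|^2$. In case (ii) let $\mathcal F=L^4\sum_\beta\xi^{2|\beta|-6}T^2|F_\beta|^2$ and $b=1$. By \eqref{l1}, \eqref{l2}, \eqref{l3} and \eqref{l4}, for every $x$,
$$
\int_{\cB'_x}\cE(z)\le C\int_{\cB_x}\left(\mathcal F+L^{-4}\cE(z)\right)+Cn^{-24}\int_{\T^3}\cE(z).
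$$
We multiply by $b(x)r(x)^{-3}$ and integrate in $x$. On $\cB_x$ the functions $b$ and $r$ are comparable to their values at $x$. Moreover $r^{-3}\le n^9$ and $\max b\le Cn^6\min b$. Fubini's theorem therefore yields
$$
L^{-3}\int b\,\cE(z)\le C\int b\,\mathcal F+C\left(L^{-4}+n^{-9}\right)\int b\,\cE(z).
$$
For large $L$ the last term is absorbed by the left-hand side.
\end{proof}

\section{Upper Bounds for the Number of Determining Modes}

\noindent{\bf General domains.} We begin with \eqref{gen}, which does not use Section 3.

\begin{theorem}\label{energy}
For no-slip or periodic boundary conditions, and for all $\al,G>0$, the first $m$ modes are determining at level $G$ if
$$
\la_{m+1}\ge C\left(G^4+G^2\al^{-1}\right).
$$
\end{theorem}

\begin{proof}
Let $Y=\|q\|^2+\al^2\|q\|_1^2$. We test \eqref{q} with $q$. By \eqref{tri} and Young's inequality,
$$
Y'+\tfrac12\|q\|_1^2\le C\|U\|_1^2\|q\|\|q\|_1+\|R\|_{-1}^2 .
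$$
If $q\ne0$, then $k=\|q\|_1/\|q\|\ge k_0:=\la_{m+1}^{1/2}$, and so
$$
\frac{\|q\|_1^2}Y\ge\frac{k_0^2}{(1+\al k_0)^2},\qquad \frac{\|q\|\|q\|_1}Y=\frac k{1+\al^2k^2}\le\frac2{\al(1+\al k_0)} .
$$
Lemma \ref{gron} applies as soon as $k_0^2\ge CG^2(\al^{-1}+k_0)$. This follows from the hypothesis.
\end{proof}

\noindent{\bf The periodic case.} The following theorem contains the upper bound in \eqref{new}.

\begin{theorem}\label{main}
Let $\Om=\T^3$, $\al,G>0$ and $N=2+G+\al^{-1}$. The first $m$ modes are determining at level $G$ if
\begin{equation}\label{cond}
\la_{m+1}\ge CN^2(\log N)^{46}.
\end{equation}
In particular, $m(G,\al)\le CN^3(\log N)^{69}$.
\end{theorem}

Let $n=2^L$ be the least power of two with $n\ge N$ and $L\ge L_0$, where $L_0$ is a large absolute constant. Then \eqref{cond} implies $\la_{m+1}>\kappa^2$, so $q$ and $q_t$ have a gap. Given $y_1,\dots,y_{n-1}$, define $T$ and $\xi$ by \eqref{T}, and let
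\begin{equation}\label{b}
b(x)=\frac1{\xi(x)}\int_{\T^3}\frac{|\nabla U(y)|^2+n^2|U(y)|^2}{(1+nd(x,y))^5}\,dy .
\end{equation}
By \eqref{slow}, this function satisfies the hypothesis of Proposition \ref{weighted}(i).

\begin{lemma}\label{one}
For almost every $t$, and for all $y_1,\dots,y_{n-1}$,
$$
2\al^2(T\nabla q_t,T\nabla q)\le\int\left(-\tfrac12+CL^{11}b\right)T^2|\nabla q|^2+C_n\|R\|_{-1}^2,
$$
where $C_n$ depends only on $n$.
\end{lemma}

\begin{proof}
The field $z=q+\al^2q_t\in V$ has a gap. Equation \eqref{q} reads
$$
Az=\al^{-2}(q-z)-P\dv(U\otimes q+q\otimes U)+R .
$$
On the torus $A=-\Delta$ and $\Delta P=\Delta-\nabla\dv$. Therefore
$$
\Delta^2z=\al^{-2}\Delta(z-q)+(\Delta-\nabla\dv)\dv(U\otimes q+q\otimes U)-\Delta R .
$$
Here $R$ is the divergence of a tensor whose $L^2$ norm is $\|R\|_{-1}$. Since $\al n\ge1$, we have $\al\xi\ge M/10$. So Proposition \ref{weighted}(ii) gives
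$$
\int\cE(z)\le CL^7\int T^2|U|^2|q|^2+CL^7M^{-4}\int\left(\cE(z)+\cE(q)\right)+C_n\|R\|_{-1}^2 .
$$
We absorb the term with $\cE(z)$, and apply Proposition \ref{weighted}(i) with a constant weight to the term with $\cE(q)$. This gives
\begin{equation}\label{z}
\|T\nabla z\|^2\le\tfrac12\|T\nabla q\|^2+CL^7\int T^2|U|^2|q|^2+C_n\|R\|_{-1}^2 .
\end{equation}

Let $D$ be the ball with center $x$ and radius $1/n$. On $D$ we have the Sobolev inequality $\|f\|_{L^6}\le C(\|\nabla f\|_{L^2}+n\|f\|_{L^2})$. By \eqref{sums}, $|\nabla(Tq)|\le T|\nabla q|+CL\xi T|q|$. Thus
$$
\int_DT^2|U|^2|q|^2\le\|U\|_{L^6(D)}^2\|Tq\|_{L^2(D)}\|Tq\|_{L^6(D)}\le CL\,b(x)\int_D\cE(q).
$$
Integrating in $x$ and using Proposition \ref{weighted}(i), we get
$$
\int T^2|U|^2|q|^2\le CL\int b\,\cE(q)\le CL^4\int b\,T^2|\nabla q|^2 .
$$
It remains to insert this in \eqref{z} and to note that
$$
2\al^2(T\nabla q_t,T\nabla q)=2(T\nabla(z-q),T\nabla q)\le\|T\nabla z\|^2-\|T\nabla q\|^2 .\qedhere
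$$
\end{proof}

For $x_1,\dots,x_n\in\T^3$, let $T_i$, $W_i$ and $b_i$ be the functions \eqref{T} and \eqref{b} built from the $n-1$ points $x_j$, $j\ne i$. The gain over the energy method comes from the next lemma: the sum of the $n$ numbers $b_i(x_i)$ obeys the same bound as a single one of them.

\begin{lemma}\label{sum}
For all $x_1,\dots,x_n\in\T^3$,
$$
\sum_{i=1}^nb_i(x_i)\le\frac C{Mn}\|U\|_1^2 .
$$
\end{lemma}

\begin{proof}
Put
$$
W_*(y)=\sum_{j=1}^n\frac1{d(y,x_j)+1/n},\qquad \mu(y)=\sum_{j=1}^n\frac1{(1+nd(y,x_j))^4}\le\frac{W_*(y)}n .
$$
Since $W_*(x_i)=W_i(x_i)+n\le11W_i(x_i)$, we have $W_*(y)\le11(1+nd(y,x_i))W_i(x_i)$. Hence
$$
\sum_ib_i(x_i)\le\frac{11}M\int\frac\mu{W_*}\left(|\nabla U|^2+n^2|U|^2\right)\le\frac{11}{Mn}\left(\|U\|_1^2+\int\frac{n^3\mu}{W_*}|U|^2\right).
$$
For the last integral we use the classical ground state proof of Hardy's inequality. Let $\psi=(1-\Delta)^{-1}(n^3\mu)$. The Green function of $1-\Delta$ on $\T^3$ is positive and at most $C/d$, and
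$$
\int\frac{n^3\,dy}{d(x,y)(1+nd(y,x_j))^4}\le\frac C{d(x,x_j)+1/n}.
$$
Thus $0<\psi\le CW_*$. Integration by parts gives
$$
\int\frac{n^3\mu}\psi|U|^2=\|U\|^2+\int\left(\frac{\nabla\psi\cdot\nabla|U|^2}\psi-\frac{|\nabla\psi|^2}{\psi^2}|U|^2\right)\le\|U\|^2+\|\nabla U\|^2\le2\|U\|_1^2,
$$
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let
$$
Y(t)=\int_{(\T^3)^n}\prod_{i<j}\Theta(x_i,x_j)^2\prod_{i=1}^n|\nabla q(x_i,t)|^2\,dx_1\cdots dx_n .
$$
The function $\Theta$ is continuous and strictly positive. So $Y$ is comparable to $\|q\|_1^{2n}$, with constants depending only on $n$. Since $q$ and $q_t$ are bounded in $V$, the function $Y$ is bounded and Lipschitz.

The derivative $Y'$ is a sum of $n$ terms, with the time derivative falling on $|\nabla q(x_i)|^2$ in the $i$-th term. As a function of $x_i$, the weight equals $T_i(x_i)^2$ times a positive constant. So in the $i$-th term we apply Lemma \ref{one} in the variable $x_i$, with the other variables fixed. Adding the results, we obtain
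$$
\al^2Y'\le\int\Big(-\frac n2+CL^{11}\sum_ib_i(x_i)\Big)\prod_{i<j}\Theta(x_i,x_j)^2\prod_i|\nabla q(x_i)|^2+C_*\|R\|_{-1}^2,
$$
where $C_*$ depends on $n$ and $\sup_t\|q\|_1$. By Lemma \ref{sum} and the choice $M=4L^{22}$, for $L_0$ large,
$$
\al^2Y'\le\frac1{4n}\left(\|U\|_1^2-2n^2\right)Y+C_*\|R\|_{-1}^2 .
$$
Since $n\ge G$, Lemma \ref{gron} shows that $\|q(t)\|_1\to0$ in case (a), and that $q\equiv0$ in case (b).
\end{proof}

\section{A Lower Bound for the Number of Determining Modes}

\noindent We now construct a thin rotating column of fluid with a neutral stationary mode. The mechanism is that of Taylor vortices, see Velte \cite{Ve} and Yudovich \cite{Yu}. The passage from a solution of the linearized problem to two flows with a common force goes back to Golovkin \cite{Go}. Rescaled localized vortices were used in \cite{KISZ} for lower bounds on the dimension of 2D attractors.

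\begin{theorem}\label{lower}
Let $\Om=\T^3$. There are absolute constants $c,G_0>0$ with the following property. For each $G\ge G_0$ there is a smooth time independent force $h$, with $\|h\|_{-1}\le G$, for which \eqref{ode} has two different smooth stationary solutions $v_\pm$ such that
$$
P_mv_+=P_mv_-\qquad\text{whenever }\la_m\le cG^2 .
$$
For such $m$, both (a) and (b) of Definition \ref{det} fail for every $\al>0$. In particular, $m(G,\al)\ge cG^3$.
\end{theorem}

\begin{proof}
\emph{Step 1. A compact operator.} We first work on $\R^2\times(\R/2\pi\Z)$, with coordinates $(y,x_3)$. Let $D\subset\R^2$ be the disc of radius $2$ centered at the origin. Let $\mathcal X$ be the real Hilbert space of fields
$$
w=\big(w^1(y)\cos x_3,\ w^2(y)\cos x_3,\ w^3(y)\sin x_3\big),\qquad w^j\in L^2(D).
$$
For a horizontal field $U(y)\in L^4$ supported in $D$, set
\begin{equation}\label{K}
\cK_Uw=-(-\Delta)^{-1}P\dv(U\otimes w+w\otimes U).
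\end{equation}
This field has the same form as $w$, and by restricting it to $y\in D$ we obtain an operator on $\mathcal X$.

The vertical frequency is $\pm1$, so the symbol of $(-\Delta)^{-1}P\dv$ is a smooth symbol of order $-1$ in the horizontal frequency. Its kernel is therefore $O(|y|^{-1}(1+|y|)^{-3})$, and belongs to $L^{4/3}(\R^2)$. Young's inequality gives $\|\cK_U\|\le C\|U\|_{L^4}$. Approximating the kernel by smooth ones, we see that $\cK_U$ is compact.

For an integer $K\ge1$, formula \eqref{K} on $(\R/2\pi K\Z)^2\times(\R/2\pi\Z)$ defines in the same way an operator $\cK_U^{(K)}$ on $\mathcal X$. Its kernel is the periodization of the previous one. Hence $\|\cK_U^{(K)}-\cK_U\|\to0$ as $K\to\infty$.\\

\emph{Step 2. A real eigenvalue of odd multiplicity.} In polar coordinates $(r,\theta)$, let
$$
U_0=r^{-1}\mathbf 1_{\{a<r<1\}}\,e_\theta,
$$
with $a>0$ small, and let $\cK=\cK_{U_0}$. This operator commutes with rotations about the vertical axis. Since $U_0$ is bounded, the generalized eigenvectors for nonzero eigenvalues are solenoidal $H^1$ fields. An axisymmetric field of this kind is the sum of a swirl part $v(r)\cos x_3\,e_\theta$ and a solenoidal poloidal part with radial component $u(r)\cos x_3$. For such a field,
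$$
\dv(U_0\otimes w+w\otimes U_0)=\left(-2r^{-2}\mathbf 1_{\{a<r<1\}}\,v\,e_r+r^{-1}(\delta_a-\delta_1)\,u\,e_\theta\right)\cos x_3 .
$$

Let $\mathcal L=-\partial_r^2-r^{-1}\partial_r+r^{-2}+1$. The Stokes problem with force $f(r)\cos x_3\,e_\theta$ has the swirl solution $v=\mathcal L^{-1}f$. With force $f(r)\cos x_3\,e_r$ its solution is poloidal, and elimination of the pressure and of the vertical component gives $u=\mathcal L^{-2}f$. With respect to the measure $s\,ds$, the kernels of $\mathcal L^{-1}$ and $\mathcal L^{-2}$ are the positive functions
$$
\cG_1(r,s)=I_1(\min\{r,s\})K_1(\max\{r,s\}),\qquad \cG_2(r,s)=\int_0^\infty\cG_1(r,t)\cG_1(t,s)\,t\,dt,
$$
where $I_1$ and $K_1$ are the modified Bessel functions.

Thus $\cK$ exchanges swirl and poloidal fields, and it sends a poloidal field to the swirl $u(1)\cG_1(\cdot,1)-u(a)\cG_1(\cdot,a)$. So $\cK^2$ maps swirl fields into the span of $\cG_1(\cdot,1)$ and $\cG_1(\cdot,a)$, where it has the matrix
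$$
\begin{pmatrix}\gamma_{11}&\gamma_{1a}\\-\gamma_{a1}&-\gamma_{aa}\end{pmatrix},\qquad \gamma_{ss'}=2\int_a^1\cG_2(s,r)\cG_1(r,s')\frac{dr}r .
$$
For $r,s\le1$ we have
$$
\cG_1(r,s)\le C\frac{\min\{r,s\}}{\max\{r,s\}},\qquad \cG_2(r,r)\le Cr^2\log\frac2r\le Cr,
$$
and hence $\cG_2(r,s)\le C\sqrt{rs}$ by the Cauchy-Schwarz inequality. It follows that, as $a\to0$, the entry $\gamma_{11}$ has a finite positive limit, while the other three entries are $O(\sqrt a)$. We fix $a$ so small that the matrix has a simple positive eigenvalue $\mu^2$, with $\mu>0$.

The corresponding axisymmetric generalized eigenspace of $\cK^2$ has a one-dimensional swirl part. On this space $\cK$ is invertible and exchanges the swirl and poloidal parts. So the space is two-dimensional, and $\pm\mu$ are algebraically simple eigenvalues of $\cK$ in the axisymmetric class. The full generalized eigenspace of $\cK$ for $\mu$ is a finite dimensional real representation of $SO(2)$. In such a representation the complement of the fixed vectors has even dimension. Hence $\mu$ has odd algebraic multiplicity in $\mathcal X$.\\

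\emph{Step 3. Perturbation and rescaling.} Fix a mollification $U$ of $U_0$ which is supported in $D$ and sufficiently close to $U_0$ in $L^4$. It is smooth and solenoidal, and it has zero mean. By Step 1 and the continuity of Riesz projections, for all large $K$ the eigenvalues of $\cK_U^{(K)}$ in a small disc centered at $\mu$ have odd total multiplicity. Non-real eigenvalues come in conjugate pairs, so there is a real eigenvalue $\mu_K\ge\mu/2$.

Take a real eigenvector $w$, and extend it to the whole torus by the formula $w=\mu_K^{-1}\cK_U^{(K)}w$. It is solenoidal, and it is smooth by elliptic regularity. On $\T^3$ the fields
$$
U_K(x)=\mu_K^{-1}K\,U(Kx_1,Kx_2),\qquad w_K(x)=w(Kx)\not\equiv0
$$
satisfy $Aw_K+B(U_K,w_K)+B(w_K,U_K)=0$. Therefore $v_\pm=U_K\pm\varepsilon w_K$ are both stationary solutions of \eqref{ode} with the force
$$
h=AU_K+B(U_K,U_K)+\varepsilon^2B(w_K,w_K).
$$
The support of $U_K$ has volume $O(K^{-2})$, and $|U_K|\le CK$, $|\nabla U_K|\le CK^2$. So for small $\varepsilon>0$,
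$$
\|h\|_{-1}\le\|\nabla U_K\|+\|U_K\|_{L^4}^2+1\le C_3K .
$$
All Fourier modes of $v_+-v_-$ have $|k_3|=K$. Hence $P_m(v_+-v_-)=0$ if $\la_m<K^2$. It remains to take $K=\lfloor G/C_3\rfloor$.
\end{proof}

\begin{remark}
Stationary solutions of \eqref{ode} do not depend on $\al$. So Theorem \ref{main}, with $\al=1$, applies to the stationary 3D Navier-Stokes equations on $\T^3$. For $G\ge2$, two solutions with the same force $h$, $\|h\|_{-1}\le G$, coincide if their first $CG^3(\log G)^{69}$ modes coincide. The usual energy argument requires $CG^6$ modes. By Theorem \ref{lower}, the exponent $3$ is optimal here as well.
\end{remark}

\begin{remark}\label{open}
Three questions are not settled here. First, we have not tried to optimize the power of the logarithm in \eqref{new}, and we do not know whether it can be removed. Second, Section 3 uses the multiplication of trigonometric polynomials, and for no-slip boundary conditions we prove only \eqref{gen}. Third, for $\al\ll1/G$ our upper bounds grow as $\al\to0$, while the lower bound does not. We also stress that sharpness is asserted for the $H^{-1}$ norm of the force, which is the norm used in \cite{KT}.
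\end{remark}

\end{document}
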